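\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\mand}{\qquad\text{and}\qquad}

\begin{document}

\title{On character sums with determinants via a single shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouvry and Shparlinski have shown that weighted sums of $\chi(ad-bc)$ over
$1\le a,b,c,d\le N$, with a non-principal character $\chi$ modulo a prime $p$,
admit a power saving once $N\ge p^{1/8+\eps}$. We give a short proof whose only
outside input is the Weil bound. We translate the second row of the matrix in one
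fixed direction, chosen so that the determinant and its increment nearly determine
the matrix. The proof needs no Fourier analysis, no divisor bound and no estimate
of multiplicative energy, and it does not quote the Burgess bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{The question}
How small can $N$ be, compared with a prime $p$, if the determinants of the
$2\times2$ matrices with entries in $[1,N]$ are to be evenly divided between
quadratic residues and non-residues? A question of this kind, raised by S.~Ganguly,
led Fouvry and Shparlinski~\cite{FS} to the sums
$$
U_\chi(\balpha,\bbeta,N):=\sum_{1\le a,b\le N}\alpha_a\beta_b
\sum_{1\le c,d\le N}\chi(ad-bc).
$$
Here $N$ is a positive integer, $\chi$ is a non-principal character modulo $p$,
and $|\alpha_a|,|\beta_b|\le1$.

The Burgess bound~\cite{Bu1,Bu2}, applied to the variable $d$, requires
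$N\ge p^{1/4+\eps}$. The main result of Fouvry and
Shparlinski~\cite[Theorem~1.4]{FS} halves this exponent: to each $\eps>0$ there
corresponds some $\delta_0>0$ such that
\begin{equation}\label{eq:FS}
U_\chi(\balpha,\bbeta,N)\ll N^{4-\delta_0}
\qquad\text{for}\qquad p^{1/8+\eps}\le N<p^{1/2}.
\end{equation}
Here and below, the constants implied by $\ll$ and $O$ depend at most on $\eps$.
The purpose of this note is to give a simpler proof of~\eqref{eq:FS}.

\subsection{Earlier approaches}
The proof in~\cite{FS} inserts smooth weights and counts the solutions of
$ad-bc=\Delta$ by a formula of Bettin and Chandee~\cite{BC}. Like its
predecessor in~\cite{DFI}, this formula rests on bounds for sums of Kloosterman
fractions. The Burgess bound is then applied to the main term.

The simplest earlier proof known to us is due to Fouvry, Shparlinski and
Xi~\cite[Theorem~2.1 and Corollary~2.4]{FSX1}; see also~\cite[\S3]{FSX2} for their
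method. They replace $d$ by $d+uv$, average over both $u$ and $v$, separate the
variables by Fourier inversion, and apply H\"older's inequality with three factors.
One factor is controlled by the Weil bound. Another counts the solutions of a
congruence in eight variables, and is estimated by means of the divisor bound.

Also closely related is the work of Alsetri and Shao~\cite{AS}. For fixed $a$ and
$b$, the numbers $ad-bc$ form a progression of rank two, and~\cite{AS} bounds
character sums over proper progressions of this kind with at least $p^{1/4+\eps}$
elements. There one averages over translations in all short directions, and the
multiplicative energy which arises is estimated by the geometry of numbers.

\subsection{A single shift}
We remove the weights by taking absolute values, and consider
$$
W_\chi(N):=\sum_{1\le a,b\le N}\Biggl|\sum_{1\le c,d\le N}\chi(ad-bc)\Biggr|.
$$

\begin{thm}\label{thm:W}
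Let $0<\eps\le1/8$. For every prime $p$, every non-principal character $\chi$
modulo $p$ and every integer $N$ with $p^{1/8+\eps}\le N<p^{1/2}$, we have
$$
W_\chi(N)\ll N^4p^{-\eps^2/6}.
$$
\end{thm}

Since $|U_\chi(\balpha,\bbeta,N)|\le W_\chi(N)$ and $p>N^2$, this
gives~\eqref{eq:FS} with $\delta_0=\eps^2/3$. The condition $\eps\le1/8$ is no
restriction, because increasing $\eps$ only shortens the range of $N$.

The proof comes from the identity
\begin{equation}\label{eq:identity}
\det\begin{pmatrix}a&b\\ c-h&d+hK\end{pmatrix}=(ad-bc)+h(aK+b),
\end{equation}
where $K$ is one fixed integer, slightly smaller than $N$. The increment $aK+b$
nearly determines the first row, as $a$ and $b$ are almost its digits in base $K$.
The determinant then nearly determines the second row. So, for small $N$, the ratio
$(ad-bc)/(aK+b)$ takes almost $N^4$ values modulo $p$. On the other hand, by the
Weil bound, a short sum $\sum_h\chi(\lambda+h)$ can be large for only about
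$p^{1/2}$ values of $\lambda$. Comparing $N^4$ with $p^{1/2}$ explains the
exponent $1/8$.

The general plan of shifting and then taking a high moment is that of
Burgess~\cite{Bu1,Bu2}, in the form used in~\cite{FI,FSX1,AS}, and the tools of
\S\ref{sec:tools} are standard. What appears to be new is the use of a single
direction. The first row then does the work of the auxiliary variable $u$, and the
count of solutions reduces to two linear congruences.

With a different direction and the divisor bound, the same proof applies to
$$
T_\chi(N):=\sum_{1\le a,b,c\le N}\Biggl|\sum_{1\le d\le N}\chi(ad-bc)\Biggr|.
$$
For this sum, \cite[Theorem~1.7]{FS} gives the bound $O(N^4\log\log p/\log p)$,
and a power saving was first obtained in~\cite[Corollary~2.4]{FSX1}.

\begin{thm}\label{thm:T}
Let $\eps$, $p$ and $\chi$ be as in Theorem~\ref{thm:W}. For every integer $N$ with
$p^{1/8+\eps}\le N<p$, we have
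$$
T_\chi(N)\ll N^4p^{-\eps^2/12}.
$$
\end{thm}

\section{Conventions and classical tools}\label{sec:tools}

\subsection{Conventions}
We fix $0<\eps\le1/8$ and put
$$
\nu:=\lceil2/\eps\rceil\mand H:=\lceil p^{1/(2\nu)}\rceil,
$$
so that
\begin{equation}\label{eq:parameters}
\nu\le3/\eps,\qquad 2\le H\le p,\qquad H^\nu\ge p^{1/2},\qquad H^4\le16p^{\eps}.
\end{equation}
As usual $\chi(0)=0$. For $\lambda\in\F_p$ we define
$$
\Phi(\lambda):=\Biggl|\frac1H\sum_{h=1}^H\chi(\lambda+h)\Biggr|\le1.
$$
A fraction $n/k$ with $p\nmid k$, when used as an argument of $\Phi$, is computed
in $\F_p$.

\subsection{Around the Weil bound}
The one result that we quote is the theorem of Weil
(see~\cite[Theorem~11.23]{IK}). If $\chi$ has order $m>1$, and if the monic
polynomial $f\in\F_p[Z]$ has $s$ distinct roots in $\overline{\F}_p$ and is not an
$m$-th power, then
\begin{equation}\label{eq:Weil}
\Biggl|\sum_{\lambda\in\F_p}\chi(f(\lambda))\Biggr|\le(s-1)p^{1/2}.
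\end{equation}
The following consequence goes back to Davenport and Erd\H{o}s~\cite{DE}. We
include the usual proof.

\begin{lemma}\label{lem:moment}
We have
$$
\sum_{\lambda\in\F_p}\Phi(\lambda)^{2\nu}\ll p^{1/2}.
$$
\end{lemma}

\begin{proof}
The left hand side is the average, over $1\le h_1,\dots,h_{2\nu}\le H$, of the sums
in~\eqref{eq:Weil} with
$$
f(Z)=\prod_{i=1}^{\nu}(Z+h_i)(Z+h_{\nu+i})^{m-1}.
$$
If some value occurs exactly once among the $h_i$, then $f$ is not an $m$-th power
and the sum is $O(p^{1/2})$. Every other tuple has at most $\nu$ distinct entries,
so there are $O(H^\nu)$ such tuples. They contribute $O(pH^{-\nu})=O(p^{1/2})$ to
the average.
\end{proof}

\subsection{From residues to fractions}
For $X\ge1$, let
$$
\cB(X):=\{(n,k)\in\Z^2:~|n|\le X,\ 1\le k\le X,\ p\nmid k\}.
$$
Few of these pairs have a large common divisor: for $G\ge1$ we have
\begin{equation}\label{eq:gcd}
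\sharp\{(n,k)\in\cB(X):~\gcd(n,k)>G\}\le\sum_{G<g\le X}\frac{3X^2}{g^2}
\ll\frac{X^2}{G}.
\end{equation}

\begin{lemma}\label{lem:fractions}
For $X\ge p^{1/4+2\eps}$ we have
$$
\sum_{(n,k)\in\cB(X)}\Phi(n/k)^{2\nu}\ll X^2p^{-2\eps}.
$$
\end{lemma}

\begin{proof}
Suppose that two distinct pairs $(n,k),(n',k')\in\cB(X)$, each with coprime
coordinates, have the same ratio in $\F_p$. Then $nk'-n'k$ is a non-zero multiple
of $p$. Both vectors have length at most $\sqrt2X$, so the angle between them is at
least $p/(2X^2)$. Hence each $\lambda\in\F_p$ is the ratio of $O(1+X^2/p)$ coprime
pairs, and therefore of $O(G(1+X^2/p))$ pairs with $\gcd(n,k)\le G$.

We apply Lemma~\ref{lem:moment} to the pairs with $\gcd(n,k)\le G$, and we
use~\eqref{eq:gcd} and $\Phi\le1$ for the others. The sum in question is thus
$$
\ll G\left(1+\frac{X^2}{p}\right)p^{1/2}+\frac{X^2}{G}
\ll X^2\left(Gp^{-4\eps}+G^{-1}\right),
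$$
since $X^2\ge p^{1/2+4\eps}$ and $\eps\le1/8$. Take $G=p^{2\eps}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:W}}\label{sec:proofW}

\subsection{Preliminaries}\label{sec:prelim}
The bound is trivial for bounded $p$, so by~\eqref{eq:parameters} we may assume
that $H^2\le N$. Let
$$
\cG:=\{(a,b)\in\Z^2:~N/H<a\le N,\ 1\le b\le N,\ \gcd(a,b)\le H\}.
$$
By~\eqref{eq:gcd}, only $O(N^2/H)$ pairs with $1\le a,b\le N$ lie outside $\cG$.
Their contribution to $W_\chi(N)$ is $O(N^4/H)$.

\subsection{Shifting the second row}
Put $K:=\lfloor N/H^2\rfloor$, so that $N/(2H^2)\le K\le N-1$. To each quadruple
$(a,b,c,d)$ we attach the integers
$$
n:=ad-bc\mand k:=aK+b.
$$
We have $|n|\le N^2$ and $1\le k\le N^2<p$, so $(n,k)\in\cB(N^2)$.

For $1\le h\le H$, translating the square $[1,N]^2$ by $(-h,hK)$ adds or removes at
most $2N(h+hK)\le4N^2/H$ integer points. By~\eqref{eq:identity}, this gives
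$$
\sum_{1\le c,d\le N}\chi(ad-bc)=\sum_{1\le c,d\le N}\chi(n+hk)+O(N^2/H).
$$
We average over $h$, take out the factor $\chi(k)$, and sum the absolute values
over $(a,b)\in\cG$. This yields
\begin{equation}\label{eq:shift}
W_\chi(N)\le\Sigma+O(N^4/H),\qquad\text{where}\qquad
\Sigma:=\sum_{(a,b)\in\cG}\ \sum_{1\le c,d\le N}\Phi(n/k).
\end{equation}

\subsection{Recovering the matrix}\label{sec:recover}
Each pair $(n,k)$ occurs only $O(H^4)$ times in $\Sigma$. Indeed:
\begin{itemize}
\item The congruence $b\equiv k\pmod K$ leaves at most $N/K+1\ll H^2$ values
of $b$, and each of them determines $a$.
\item Once $(a,b)\in\cG$ is known, the congruence $bc\equiv-n\pmod a$ fixes $c$
modulo $a/\gcd(a,b)$, which exceeds $N/H^2$. This leaves $O(H^2)$ values of $c$,
and each of them determines $d$.
\end{itemize}

\subsection{Concluding the proof}
The sum $\Sigma$ has at most $N^4$ terms. H\"older's inequality, the count of
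\S\ref{sec:recover} and Lemma~\ref{lem:fractions} with $X=N^2$ give
\begin{equation}\label{eq:Holder}
\Sigma^{2\nu}\ll N^{4(2\nu-1)}H^4\sum_{(n,k)\in\cB(N^2)}\Phi(n/k)^{2\nu}
\ll N^{8\nu}H^4p^{-2\eps}\ll N^{8\nu}p^{-\eps}.
\end{equation}
Since $H\ge p^{1/(2\nu)}$ and $\nu\le3/\eps$, we conclude from~\eqref{eq:shift} that
$$
W_\chi(N)\ll N^4p^{-\eps/(2\nu)}\le N^4p^{-\eps^2/6}.
$$
This proves Theorem~\ref{thm:W}, and with it~\eqref{eq:FS}. \qed

\section{Proof of Theorem~\ref{thm:T}}

We keep \S\ref{sec:prelim} and the notation $n=ad-bc$. Now only $d$ may be moved,
so we let the step depend on $b$ and put
$$
u:=\lceil b/H^2\rceil\mand k:=au.
$$
As $1\le a,u\le N<p$, we again have $(n,k)\in\cB(N^2)$. For $1\le h\le H$, replacing
$d$ by $d+hu$ turns $n$ into $n+hk$ and changes the sum over $d$ by at most
$2hu\le4N/H$. Averaging over $h$, we obtain $T_\chi(N)\le\Sigma+O(N^4/H)$, where
$\Sigma$ is as in~\eqref{eq:shift} with the new value of $k$.

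By the divisor bound (see~\cite[Equation~(1.81)]{IK}), an integer $k<p^2$ has
$O(p^{\eps/2})$ factorisations $k=au$, and each $u$ comes from at most $H^2$ values
of $b$. The count of $(c,d)$ in \S\ref{sec:recover} is unchanged. Hence each pair
$(n,k)$ occurs $O(H^4p^{\eps/2})$ times, and~\eqref{eq:Holder} becomes
$\Sigma^{2\nu}\ll N^{8\nu}p^{-\eps/2}$. Therefore
$T_\chi(N)\ll N^4p^{-\eps/(4\nu)}\le N^4p^{-\eps^2/12}$. \qed

\section{Comments}

The size of the step matters. Under the obvious shift $d\mapsto d+h$ the increment
is $a$, so there are only $O(N^3)$ ratios $n/k$. Comparing $N^3$ with $p^{1/2}$
leads to the exponent $1/6$, which is also what~\cite[Corollary~1.6]{FS} gives.

We have not optimised the saving. For $N$ close to $p^{1/8+\eps}$ and small $\eps$,
the bound of~\cite[Corollary~2.4]{FSX1} has the same shape $N^4p^{-c\eps^2}$ as
ours, with a larger constant $c$.

Finally, Parseval's identity reduces~\eqref{eq:FS} to a bound for
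$\sum_{|n|<N^2}\chi(n)e^{2\pi in\vartheta}$ which is uniform in real $\vartheta$.
Such bounds are known, see~\cite[Theorem~1.4]{HBP}. However, this route moves the
work into a twisted form of the Burgess method, whose proof contains the auxiliary
averaging, the Fourier analysis and the second moment count that are avoided above.

\end{document}
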